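# Logarithmic stability for an unknown Robin boundary and its impedance: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

We revisit the recovery of a corroded boundary and of its Robin coefficient from two electrostatic measurements. We give a short proof of Sincich's logarithmic stability estimates for $C^{1,\alpha}$ domains in any dimension, in which an explicit integration by parts replaces the doubling inequality at the boundary.

## 1 Introduction

The subject of this paper is the problem

$$\begin{cases}\Delta u=0&\text{in }\Omega,\\ \partial_\nu u=g&\text{on }\Gamma_A,\\ \partial_\nu u+\gamma u=0&\text{on }\Gamma_I.\end{cases}\tag{1.1}$$

Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a conductor, and $\Gamma_A,\Gamma_I$ are disjoint open subsets of $\partial\Omega$ whose closures cover $\partial\Omega$. A current $g$ is applied on the accessible part $\Gamma_A$, where the potential $u$ is measured. The inaccessible part $\Gamma_I$ and the coefficient $\gamma\ge0$, which models corrosion, are to be recovered.

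One measurement does not suffice [8]. Two independent currents $g,\tilde g$, one of them positive, give uniqueness, as proved by Bacchelli [5] and by Pagani and Pierotti [13]. Sincich [14] obtained logarithmic stability. She observed that the quotient of the two potentials satisfies a Neumann condition on $\Gamma_I$, and applied to it the method of Alessandrini, Beretta, Rosset and Vessella [3]. The parabolic sequel [6] follows the same route.

That proof uses a boundary Harnack inequality, regularized distances, two separate continuation estimates, a theorem on the Lipschitz character of $\Omega_1\cap\Omega_2$, and the boundary doubling inequality of Adolfsson and Escauriaza [1]. We need none of these. We keep the quotient from [14]. From [3] we keep the plan of bounding its energy in $\Omega_1\setminus\Omega_2$ from both sides, first roughly and then along cones.

Avoiding [1] has a further benefit. For the Neumann condition, its doubling inequality requires a $C^{1,1}$ boundary (see also [11]), and the only extension to $C^{1,\alpha}$ known to us is the planar one of Cai, Zhu and Zhuge [7]. Our argument covers every $\alpha\in(0,1]$ and every $n$.

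Section 2 contains the hypotheses and the statements. In Section 3 we replace the potentials by bounded combinations $U,V$ with $U\ge c>0$, and we prove that Robin solutions vanish to finite order at the boundary (Lemma 3.3). In Section 4 we test the divergence-free field $U\nabla V-V\nabla U$ against a single Lipschitz function. This gives

$$d_{\mathcal H}(\overline{\Omega_1},\overline{\Omega_2})^K\le C\big(\delta^\alpha+\omega(\delta)\big),\tag{1.2}$$

where $\omega(\delta)$ measures the difference of the potentials at distance $\delta$ from both boundaries (Proposition 4.2). The three spheres inequality bounds $\omega(\delta)$, and the theorems follow.

## 2 The main results

### 2.1 Notations and definitions

A domain is a bounded connected open set, and $\nu$ is its outer normal. For an open set $G$ and $\rho>0$ we write

$$G_\rho=\{x\in G:\operatorname{dist}(x,\partial G)>\rho\},\qquad \Gamma_A^\rho=\{x\in\Gamma_A:\operatorname{dist}(x,\Gamma_I)>\rho\}.$$

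**Definition 2.1.** *Let $0<\alpha\le1$. A domain $\Omega$ is of class $C^{1,\alpha}$ with constants $r_0,M$ if each $P\in\partial\Omega$ is the origin of orthonormal coordinates in which*

$$\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_n>\varphi(x')\},$$

*where $\varphi(0)=|\nabla\varphi(0)|=0$ and $\|\varphi\|_\infty+r_0\|\nabla\varphi\|_\infty+r_0^{1+\alpha}[\nabla\varphi]_\alpha\le Mr_0$.*

### 2.2 Assumptions and a-priori information

**The domain.** $\Omega$ is of class $C^{1,\alpha}$ with constants $r_0,M$, and its diameter is at most $D_0$.

**The coefficient.** $\gamma\ge0$, $\operatorname{supp}\gamma\subset\Gamma_I$ and $\|\gamma\|_{C^{0,1}(\Gamma_I)}\le\gamma_0$.

**The currents.** The compact set $\Sigma=\operatorname{supp}g\cup\operatorname{supp}\tilde g$ lies in $\Gamma_A$, both currents have $C^{0,\alpha}(\Gamma_A)$ norm at most $E$, and

$$g\ge0,\qquad g\ge g_0>0\ \text{ on }\Gamma_A^{2r_0},\qquad \operatorname{osc}_{\Gamma_A^{2r_0}}(\tilde g/g)\ge\kappa>0.\tag{2.1}$$

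Let $\sigma>0$ be a lower bound for $\operatorname{dist}(\Sigma,\partial\Omega\setminus\Gamma_A)$. It can be chosen in terms of $r_0$, $M$ and the known objects $\Gamma_A,g,\tilde g$.

The *a-priori data* are $n,\alpha,r_0,M,D_0,\gamma_0,E,g_0,\kappa,\sigma$. Unless stated otherwise, all constants and smallness thresholds depend only on them.

### 2.3 The main results

**Theorem 2.2.** *Let $(\Omega_i,\gamma_i)$, $i=1,2$, and $g,\tilde g$ satisfy these assumptions. Suppose that the two domains share the accessible part $\Gamma_A$ and lie on the same side of it. Let $u_i,\tilde u_i\in H^1(\Omega_i)$ solve (1.1) with currents $g,\tilde g$. There are $C,\eta>0$ such that, if $0<\varepsilon<1$ and*

$$\|u_1-u_2\|_{L^2(\Gamma_A)}\le\varepsilon,\qquad\|\tilde u_1-\tilde u_2\|_{L^2(\Gamma_A)}\le\varepsilon,$$

*then*

$$d_{\mathcal H}(\overline{\Omega_1},\overline{\Omega_2})\le\phi(\varepsilon):=C|\log\varepsilon|^{-\eta}.$$

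**Theorem 2.3.** *Under the same hypotheses there are $C',\eta'>0$ such that*

$$|\gamma_1(P)-\gamma_2(Q)|\le C'|\log\varepsilon|^{-\eta'}$$

*for all $P\in\Gamma_{I,1}$ and $Q\in\Gamma_{I,2}$ with $|P-Q|\le2\phi(\varepsilon)$.*

**Remark 2.4.** These are Theorems 2.2 and 2.3 of [14], with $P,Q$ no longer required to stay away from $\Gamma_A$. We have made two points explicit.

First, the same-side condition is presupposed in [14, Definition 4.1].

Second, $\sigma$ is positive under the hypotheses of [14], but it is not listed there among the a-priori data. It does enter that proof, where the doubling inequality for the homogeneous Neumann condition is used in balls of fixed radius centred at arbitrary points of $\Gamma_I$. The sequel [6] assumes a separation $r_0$. We claim no uniformity as $\sigma\to0$.

## 3 The direct problem

We may assume $\alpha<1$. We extend $g,\tilde g,\gamma$ by zero to $\partial\Omega$, which preserves their bounds up to a constant factor. Then (1.1) reads

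$$\int_\Omega\nabla u\cdot\nabla w+\int_{\partial\Omega}\gamma uw=\int_{\partial\Omega}gw\qquad\text{for all }w\in H^1(\Omega).\tag{3.1}$$

We use four standard tools.

**(a) Geometry.** The Poincaré and trace inequalities hold in $\Omega$ with controlled constants. There is $\rho_0>0$ such that, for $\rho\le\rho_0$, the set $\Omega_\rho$ is connected and $|\Omega\setminus\Omega_\rho|\le C\rho$ (see [4]).

Let $d$ be the signed distance to $\partial\Omega$, positive inside. For almost every $x$ we have $\nabla d(x)=-\nu(\bar x)$, where $\bar x$ is a nearest boundary point. Since $\nu$ is $\alpha$-Hölder,

$$|d(y)-d(x)+(y-x)\cdot\nu(P)|\le C\rho^\alpha|y-x|\qquad\text{for }P\in\partial\Omega,\ x,y\in\overline{B_\rho(P)}.\tag{3.2}$$

**(b) Schauder estimates** [2], [12, Chapter 5]. If $w\in H^1(\Omega)$ is harmonic and $\partial_\nu w+\gamma w=\psi$, then

$$\|w\|_{C^{1,\alpha}(\overline\Omega)}\le C\big(\|w\|_{L^2(\Omega)}+\|\psi\|_{C^{0,\alpha}(\partial\Omega)}\big).$$

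If $x\in\overline\Omega$, $\ell\le\rho_0$ and $\psi=0$ on $\partial\Omega\cap B_\ell(x)$, the rescaled local estimate is

$$w(x)^2+\ell^2|\nabla w(x)|^2\le C\ell^{-n}\int_{\Omega\cap B_\ell(x)}w^2.\tag{3.3}$$

**(c) The local Cauchy problem** ([4, Theorem 1.7] and interpolation). Let $P\in\partial\Omega$ and $R\le\rho_0$. Let $w$ be harmonic in $\Omega\cap B_R(P)$, with $C^1$ norm at most $1$. Suppose that $w$ and $\partial_\nu w$ have $L^2$ norm at most $\varepsilon$ on $\partial\Omega\cap B_R(P)$. Then $|w|\le C\varepsilon^\theta$ in $\Omega\cap B_{R'}(P)$, where $C,\theta,R'>0$ depend also on $R$.

**(d) Three spheres** [4]. If $w$ is harmonic and $|w|\le1$ in $B_\ell$, then $\sup_{B_{3\ell/4}}|w|\le C(\sup_{B_{\ell/4}}|w|)^\theta$, with $0<\theta<1$.

A *chain of length $k$* in an open set $G$ is a sequence of balls $B_{\ell_j}(x_j)\subset G$, $0\le j\le k$, with $B_{\ell_{j+1}/4}(x_{j+1})\subset B_{3\ell_j/4}(x_j)$. If $w$ is harmonic and $|w|\le1$ in $G$, iteration gives

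$$|w(x_k)|+\ell_k|\nabla w(x_k)|\le C\Big(\sup_{B_{\ell_0/4}(x_0)}|w|\Big)^{\theta^k},\tag{3.4}$$

with $C$ independent of $k$. If $G\subset\Omega$, any two points of one component of $G_\rho$ are joined by a chain of at most $C\rho^{-n}$ balls of radius $\rho$. To see this, use a maximal $\rho/10$-separated subset of the component.

Since $\gamma$ may be arbitrarily small, the a-priori data do not bound $u$ itself. We therefore set

$$a=\int_{\partial\Omega}gu,\qquad b=\frac1a\int_{\partial\Omega}g\tilde u,\qquad U=\frac ua,\qquad V=\tilde u-bu.$$

**Lemma 3.1** (Upper bounds). *We have $U\ge0$, $a\ge c$ and $|b|+\|U\|_{C^{1,\alpha}(\overline\Omega)}+\|V\|_{C^{1,\alpha}(\overline\Omega)}\le C$.*

**Proof.** All integrals in this proof are over $\partial\Omega$. By (2.1) and Hölder continuity, $\int g\ge c$. Hence

$$\|w\|_{H^1}\le C\Big(\|\nabla w\|_{L^2}+\Big|\int gw\Big|\Big)\qquad\text{for all }w\in H^1(\Omega).$$

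Testing (3.1) with $\min(u,0)$ gives $u\ge0$. Testing with $1$ and with $u$ gives

$$c\le\Big(\int\gamma u\Big)^2\le C\int\gamma u^2\le Ca,\qquad\|\nabla U\|_{L^2}^2\le\frac1a.$$

As $\int gU=1$, it follows that $\|U\|_{H^1}\le C$. By the symmetry of (3.1), $b=\int\tilde gU$, so $|b|\le C$. Finally, $\int gV=0$ and $\|\nabla V\|^2_{L^2}\le\int(\tilde g-bg)V$, so $\|V\|_{H^1}\le C$. Now apply (b). $\square$

**Lemma 3.2** (Lower bound on $U$). *We have $U\ge c$ in $\overline\Omega$.*

**Proof.** Since $\int gU=1$ and $|\nabla U|\le C$, we have $U\ge c$ at some point of $\Omega_c$. The interior Harnack inequality gives $U\ge c(\rho)$ in each $\Omega_\rho$.

We conclude with a barrier of Hopf–Giraud type. Take the coordinates of Definition 2.1 at a boundary point where $U$ attains its minimum, and put

$$\mathcal C=\{|x|<\rho,\ x_n>|x|^{1+\alpha/2}\},\qquad\Phi=x_n+x_n^{1+\alpha/4}-2|x|^{1+\alpha/2}.$$

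For a small fixed $\rho<1$ we have $\mathcal C\subset\Omega$, and $\Delta\Phi\ge c|x|^{\alpha/4-1}-C|x|^{\alpha/2-1}\ge0$ in $\mathcal C$. The spherical part of $\partial\mathcal C$ lies in some $\Omega_c$, so there $U\ge2c_1>0$ and $\Phi\le2$. On the rest of $\partial\mathcal C$ we have $\Phi\le0$.

Thus either $U(0)\ge c_1$, or the maximum principle gives $U-U(0)\ge c_1\Phi/2$ in $\mathcal C$. In the second case

$$c_1/2\le\partial_nU(0)=\gamma(0)U(0)-g(0)/a\le\gamma_0U(0).\qquad\square$$

The next lemma is a Carleman estimate derived from Rellich's identity. We tilt the radial weight towards the interior, in the spirit of [1, 10], and add its mirror image so that the leading boundary terms cancel. The use of two weights that agree on the boundary goes back to Fursikov and Imanuvilov [9]. Here the mirror weight is differentiated only once, which is why a $C^{1,\alpha}$ boundary is enough.

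**Lemma 3.3** (Order of vanishing at the boundary). *Let $P\in\partial\Omega$, and let $v\in C^1(\overline\Omega)$ be harmonic with $\partial_\nu v+\gamma v=0$ on $\partial\Omega\cap B_\sigma(P)$. Put $I(\rho)=\int_{\Omega\cap B_\rho(P)}v^2$. There are $R,C>0$ such that, for all $\tau\ge2$ and $0<\rho<R$,*

$$I(R/8)\le C\tau\big(\rho^{-\tau-2}I(2\rho)+2^{-\tau}I(2R)\big).\tag{3.5}$$

**Proof.** We use the coordinates of Definition 2.1 at $P$ and work where $0<r=|x|<2R\le\min(1,r_0,\rho_0,\sigma)$. Constants do not depend on $\tau$, nor on $R$ until it is fixed in Step 4. Put

$$\beta=\alpha/6,\qquad f=r^{\beta-1}x_n,\qquad h=\tau r^{\beta-1}(x_n-\varphi(x'))=\tau f+O(\tau r^\alpha),$$

$$m_+=r^{-\tau}e^{\tau(r^{\beta/2}+f)},\qquad m_-=m_+e^{-2h}.$$

Thus $m_-\le m_+$ in $\Omega$, with equality on $\partial\Omega$. Set

$$s=\tau\big(1-\tfrac\beta2r^{\beta/2}\big)\in[\tfrac\tau2,\tau],\qquad Y_\pm=x\mp\frac\tau s\,r^2\nabla f,\qquad p_\pm=\frac s{r^2}Y_\pm.$$

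Then

$$\nabla\log m_+=-p_+,\qquad\nabla\log m_-=-p_-+O(\tau r^{\alpha-1}).\tag{3.6}$$

Noting that $x\cdot\nabla f=\beta f$, define $t_\pm$ by

$$2t_\pm+n-2=p_\pm\cdot Y_\pm=s\mp2\beta\tau f+\frac{\tau^2}sr^2|\nabla f|^2.\tag{3.7}$$

Finally, let $H=\tau^2v^2/r^2$, $N=|\nabla v|^2+H$, and

$$Z_\pm=Y_\pm\cdot\nabla v-t_\pm v,\qquad F_\pm=|\nabla v|^2Y_\pm-2Z_\pm\nabla v-t_\pm v^2p_\pm.$$

We have $|F_\pm|\le CrN$. We shall apply the divergence theorem to

$$J=m_+F_++m_-F_-+r^{3\beta}m_-H\,x.$$

*Step 1: the first two terms.* We drop the subscripts $\pm$. Since $\Delta v=0$, differentiation and the first equality in (3.7) give the identity

$$\begin{aligned}\operatorname{div}F-p\cdot F={}&\frac{2s}{r^2}Z^2+(\operatorname{div}Y-n+2)|\nabla v|^2-2(\nabla Y\,\nabla v)\cdot\nabla v\\&+2v\nabla t\cdot\nabla v+\Big((n-2)\frac{st}{r^2}-\operatorname{div}(tp)\Big)v^2.\end{aligned}$$

Let $q=-r\,\partial_rs=\frac14\beta^2\tau r^{\beta/2}$. Then

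$$\nabla Y=\mathrm{Id}+O(r^\beta),\qquad2\nabla t=-\frac q{r^2}Y+O(\tau r^{\beta-1}),\qquad\operatorname{div}p=\frac{(n-2)s-q}{r^2}+O(\tau r^{\beta-2}).$$

We substitute these and use $q|vZ|\le sZ^2+\frac14qsv^2$, which holds because $q\le s^2$. The result is

$$\begin{aligned}\operatorname{div}F-p\cdot F&=r^{-2}\big(2sZ^2-qvZ+\tfrac12qsv^2\big)+O(r^\beta N)\\&\ge\frac\tau{2r^2}Z^2+cr^{\beta/2}H-Cr^\beta N.\end{aligned}\tag{3.8}$$

By (3.6), $\operatorname{div}(m_\pm F_\pm)$ is $m_\pm$ times the left side of (3.8), with an additional error $O(\tau r^\alpha m_-N)$ for the minus sign. The third term of $J$ is there to control this error.

*Step 2: the third term.* Since $Y_++Y_-=2x$, we have $2x\cdot\nabla v=Z_++Z_-+(t_++t_-)v$. Hence (3.6) and (3.7) give

$$\operatorname{div}(r^{3\beta}m_-H\,x)=\tau^2r^{3\beta-2}m_-\Big[v(Z_++Z_-)+\Big(3\beta+\frac{\tau^2}sr^2|\nabla f|^2-\beta h+O(\tau r^\alpha)\Big)v^2\Big].$$

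Here

$$|\nabla f|\ge\partial_nf\ge\beta r^{\beta-1},\qquad hm_-\le m_+,\qquad\tau^2r^{3\beta-2}|vZ_\pm|\le\frac\tau{2r^2}Z_\pm^2+\frac12\tau r^{6\beta}H.$$

So this divergence is at least

$$m_-\Big[\beta^2\tau r^{5\beta}H-\frac\tau{2r^2}(Z_+^2+Z_-^2)-C\tau r^\alpha H\Big]-r^{3\beta}m_+H.$$

Since $m_-\le m_+$, the terms in $Z_\pm^2$ are covered by Step 1. With $\mu=r^\beta m_++\tau r^\alpha m_-$, we conclude that

$$\operatorname{div}J\ge\mu\,\big(cr^{-\beta/2}H-CN\big)\qquad\text{in }\Omega.\tag{3.9}$$

*Step 3: the boundary.* On $\partial\Omega$ we have $m_+=m_-$, $x\cdot\nu=O(r^{1+\alpha})$, $f=O(r^\alpha)$ and $|\partial_\nu v|\le\gamma_0|v|$. Moreover,

$$F_++F_-=2\Big(|\nabla v|^2-\frac{st_+}{r^2}v^2\Big)x-2(Z_++Z_-)\nabla v-2\beta\tau fv^2p_-.$$

Therefore

$$|J\cdot\nu|\le Cr^{1+\alpha}m_-N\le C\frac r\tau\,\mu N\qquad\text{on }\partial\Omega.\tag{3.10}$$

*Step 4: integration.* Let $A=\Omega\cap\{\rho<r<R\}$ and

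$$S=\Omega\cap\big(\{\rho/2<r<2\rho\}\cup\{R/2<r<2R\}\big).$$

On a ball $B_\ell(x)$ with $\ell=|x|/\tau$, the functions $r,m_\pm,\mu$ vary by bounded factors, by (3.6). So (3.3) gives

$$(\mu N)(x)\le C\ell^{-n}\int_{\Omega\cap B_\ell(x)}\mu H,$$

and likewise with $m_+$ in place of $\mu$. By Fubini's theorem and the bound $|J|\le Crm_+N$,

$$\int_A\mu N+\int_{\partial A\cap\partial\Omega}\frac r\tau\mu N\le C\int_{A\cup S}\mu H,\qquad\int_{\partial A\cap\Omega}|J|\le C\tau\int_Sm_+H.$$

The field $J$ is $C^1$ in $A$ and continuous in $\overline A$, and its divergence is bounded. We integrate (3.9) over $A$ and use (3.10) and $\mu\le2\tau m_+$:

$$cR^{-\beta/2}\int_A\mu H\le C\int_A\mu H+C\tau\int_Sm_+H.$$

Fix $R$ so small that the first term on the right is absorbed and that $r^{-\tau}\le m_+\le(r/2)^{-\tau}$ in $B_{2R}$. Then

$$(R/8)^{-\tau}\big(I(R/8)-I(\rho)\big)\le C\tau\big(\rho^{-2}(\rho/4)^{-\tau}I(2\rho)+(R/4)^{-\tau}I(2R)\big),$$

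which implies (3.5). $\square$

## 4 The inverse problem

Following [14], we consider the quotient $\lambda=V/U$, which is bounded by Lemmas 3.1 and 3.2. The field

$$W=U^2\nabla\lambda=U\nabla V-V\nabla U$$

satisfies

$$\operatorname{div}W=0\ \text{ in }\Omega,\qquad W\cdot\nu=0\ \text{ on }\partial\Omega\setminus\Sigma,\qquad\|W\|_{C^{0,\alpha}(\overline\Omega)}\le C.\tag{4.1}$$

**Proposition 4.1** (Lower bounds on $W$). *There is $K>0$ such that the following hold for all small $\rho$.*

**i)** *If $B_\rho(x)\subset\Omega$, then $\int_{B_\rho(x)}|W|^2\ge c(\rho)>0$.*

**ii)** *If $x\in\partial\Omega\setminus\Gamma_A$, then $\int_{\Omega\cap B_\rho(x)}|W|^2\ge c\rho^K$.*

**Proof.** Apply Poincaré's inequality to $\lambda$, after flattening the boundary in case ii). It gives a constant $\bar\lambda$, with $|\bar\lambda|\le C$, such that $v=V-\bar\lambda U$ satisfies

$$\int_{\Omega\cap B_{\rho/4}(x)}v^2\le C\int_{\Omega\cap B_\rho(x)}|W|^2.$$

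We have $\|v\|_{C^{1,\alpha}}\le C$, and on $\Gamma_A$ the derivative $\partial_\nu v$ equals $\tilde g$ minus a constant multiple of $g$. By (2.1), $|\nabla v|\ge g_0\kappa/2$ at some boundary point. Hence $|\nabla v|\ge g_0\kappa/4$ at some point $y\in\Omega_c$.

Given any ball $B_\ell(z)\subset\Omega$, apply (3.4) along a chain from $z$ to $y$, and then the mean value inequality. This gives $\int_{B_{\ell/4}(z)}v^2\ge c(\ell)$, which proves i).

In case ii), Lemma 3.3 applies at $x$, and we have just seen that $I(R/8)\ge c$. Since $I(2R)\le C$, a fixed large $\tau$ lets us absorb the last term of (3.5). Then $I(\rho/4)\ge c\rho^{\tau+2}$. $\square$

From now on we assume the hypotheses of Theorem 2.2. An index $i$ refers to $\Omega_i$, and we write

$$D=d_{\mathcal H}(\overline{\Omega_1},\overline{\Omega_2})\le D_0,\qquad G=\Omega_1\cap\Omega_2.$$

With $z=(\tilde u_1-\tilde u_2)-b_2(u_1-u_2)$, the definitions give

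$$a_1(U_1-U_2)=u_1-u_2-(a_1-a_2)U_2,\qquad V_1-V_2=z-\Big(\int_{\Gamma_A}gz\Big)U_1.$$

As $|a_1-a_2|\le C\varepsilon$, the Cauchy data of $U_1-U_2$ and $V_1-V_2$ are $O(\varepsilon)$ in $L^2(\Gamma_A)$. The two domains coincide in a ball of fixed radius about each point of $\Sigma$. By (c), there is $\rho_1\in(0,\rho_0]$ such that

$$d_1=d_2\qquad\text{in }T:=\{\operatorname{dist}(\cdot,\Sigma)<\rho_1\},$$

$$|U_1-U_2|+|V_1-V_2|\le C\varepsilon^\theta\qquad\text{in }G\cap\{\operatorname{dist}(\cdot,\Sigma)<2\rho_1\}.\tag{4.2}$$

For $0<\delta\le\rho_1/2$, let $G_\delta^*$ be the union of the components of $G_\delta$ that meet $T$, and put

$$\omega(\delta)=\|U_1-U_2\|_{C^1(G_\delta^*)}+\|V_1-V_2\|_{C^1(G_\delta^*)}.$$

**Proposition 4.2** (The basic inequality). *We have $D^K\le C(\delta^\alpha+\omega(\delta))$.*

**Proof.** Set

$$\chi_i=\min\{1,(d_i/\delta-1)^+\},\qquad\zeta=\chi_1-\min(\chi_1,\chi_2)\mathbf 1_{G_\delta^*}.$$

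The function $\zeta$ is Lipschitz, because $\min(\chi_1,\chi_2)=0$ on $\partial G_\delta^*$. It is nonnegative, has compact support in $\Omega_1$, and vanishes in $T$. On $\Omega_1\setminus\Omega_2$ it equals $1$ outside a set of measure at most $C\delta$. Testing $\operatorname{div}W_1=0$ with $\zeta\lambda_1$ gives

$$\int\zeta\frac{|W_1|^2}{U_1^2}=-\int\lambda_1W_1\cdot\nabla\zeta\le C\sum_{i=1}^2\int_{\Omega_i\setminus T}|W_i\cdot\nabla\chi_i|+C\int_{G_\delta^*}|W_1-W_2||\nabla\chi_2|.$$

Almost everywhere, $\nabla\chi_i$ vanishes outside the layer $\{\delta<d_i<2\delta\}$, which has measure at most $C\delta$. Inside the layer it equals $-\nu_i(\bar x)/\delta$. If $x$ is in the layer but not in $T$, then $\bar x\notin\Sigma$, and (4.1) gives $|W_i(x)\cdot\nu_i(\bar x)|\le C\delta^\alpha$. Hence

$$\int_{\Omega_1\setminus\Omega_2}|W_1|^2\le C(\delta^\alpha+\omega(\delta)).\tag{4.3}$$

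The same holds with the indices exchanged. We may therefore suppose that $\min_{\overline{\Omega_1}}d_2=d_2(x_0)=-D<0$ for some $x_0\in\overline{\Omega_1}$. Then $\Omega_1\cap B_D(x_0)\subset\Omega_1\setminus\Omega_2$.

If $D$ is small, (3.2) shows that $x_0$ is not a local minimum of $d_2$ in $\mathbb R^n$. So $x_0\in\partial\Omega_1\setminus\Gamma_A$, and the left side of (4.3) is at least $cD^K$ by Proposition 4.1 ii). Otherwise $\Omega_1\cap B_D(x_0)$ contains a ball of fixed radius, and Proposition 4.1 i) gives the same bound. $\square$

**Lemma 4.3** (Comparison of normals). *If $D$ is small, then $|d_1-d_2|\le5D$. Moreover, for $t>0$, $P\in\partial\Omega_1$ and $Q\in\partial\Omega_2$ with $|P-Q|\le t$,*

$$|\nu_1(P)-\nu_2(Q)|\le C(D/t+t^\alpha).$$

**Proof.** If $D=0$, the domains coincide. Otherwise, by (3.2), every point outside $\Omega_2$ is within $4D$ of a point where $d_2<-D$, and the latter lies outside $\Omega_1$. By symmetry, the complements of the two domains are at Hausdorff distance at most $4D$. The first claim follows, since $d_i=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega_i)-\operatorname{dist}(\cdot,\Omega_i)$.

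For the second, apply (3.2) to $d_1$ and to $d_2$, with $x=P$ and any $y\in\partial B_t(P)$, and subtract. $\square$

**Proof of Theorem 2.2.** Since $D\le D_0$, it suffices to treat small $\varepsilon$. Suppose that each point of $G_\delta^*$ is reached from $T$ by a chain in $G$ of length at most $k$, with radii between $\delta$ and $\rho_1$. Then (4.2) and (3.4) give

$$\omega(\delta)\le C\delta^{-1}\varepsilon^{\theta^{k+1}}.\tag{4.4}$$

By (d), we can always take $k\le C\delta^{-n}$. Let $\rho\le\rho_1/4$ be a small constant. In Proposition 4.2, choose first $\delta$ and then the threshold for $\varepsilon$ so as to obtain $D\le\rho^2$.

Now let $\delta\le\rho/2$ be arbitrary. We claim that $G_\delta^*=G_\delta$ and that we can take $k\le C|\log\delta|$.

The set $(\Omega_1)_\rho$ is connected, meets $T$, and lies in $G_{\rho/2}$ by Lemma 4.3. Its points are therefore reached by chains of bounded length and radius $\rho/2$.

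Let $x\in G_\delta$ with $d_1(x)\le\rho$, and let $P\in\partial\Omega_1$ and $Q\in\partial\Omega_2$ be nearest to $x$. By Lemma 4.3, $|P-Q|\le3\rho$ and $|\nu_1(P)-\nu_2(Q)|\le C\rho^\alpha$. As $\rho$ is small, (3.2) yields

$$d_i(x-t\nu_1(P))>\delta+t/2\qquad\text{for }0\le t\le4\rho,\ i=1,2.$$

So this segment joins $x$ to $(\Omega_1)_\rho$ inside $G_\delta$, and the balls with centre $x-t\nu_1(P)$ and radius $\max(\delta,t/8)$ lie in $G$. Start at $t=4\rho$ and decrease $t$ by half the current radius at each step, stopping at $0$. This is a chain that reaches $x$ in at most $C|\log\delta|$ steps, which proves the claim.

Thus (4.4) becomes $\omega(\delta)\le C\delta^{-1}\varepsilon^{\delta^L}$ for a constant $L>0$. Choosing

$$\delta=|\log\varepsilon|^{-1/(2L)}\qquad\text{gives}\qquad\omega(\delta)\le C\delta^{-1}e^{-\delta^{-L}}\le C\delta.\tag{4.5}$$

Proposition 4.2 now yields $D\le C|\log\varepsilon|^{-\alpha/(2KL)}$. $\square$

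**Proof of Theorem 2.3.** Since $0\le\gamma_i\le\gamma_0$, we may again take $\varepsilon$ small. Let $\delta$ be as in (4.5), and put $t=2\phi(\varepsilon)+\delta+\sqrt D$. By Lemma 4.3 and (3.2), we have $|\nu_1(P)-\nu_2(Q)|\le Ct^\alpha$, and the point $x=P-4t\nu_1(P)$ lies in $G_\delta=G^*_\delta$.

We compare the values at $P$ and $Q$ with those at $x$. By Lemma 3.1 and (4.5),

$$|U_1(P)-U_2(Q)|+|\nabla U_1(P)-\nabla U_2(Q)|\le Ct^\alpha.$$

On $\Gamma_{I,i}$ we have $\gamma_i=-\nu_i\cdot\nabla U_i/U_i$, and $U_i\ge c$ by Lemma 3.2. Hence

$$|\gamma_1(P)-\gamma_2(Q)|\le Ct^\alpha\le C'|\log\varepsilon|^{-\eta'}.\qquad\square$$
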